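\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\W}{\mathrm{W}}
\newcommand{\heading}[1]{\bigskip\noindent\textsc{#1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\large\bf On square roots in the mod $2$ cohomology\\
of alternating groups and finite Coxeter groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

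\section{Introduction}

\heading{The Quillen map}

All groups in this note are finite, and $\HH^*G$ stands for $\HH^*(G;\F)$. An \emph{elementary} group is an elementary abelian $2$-group. Its cohomology is a polynomial algebra on classes of degree one. Put
$$
\mathrm{R}(G):=\prod_{E}\HH^*E ,
$$
where $E$ runs through the elementary subgroups of $G$. Let $\mathrm{L}(G)\subset\mathrm{R}(G)$ be the subalgebra of families compatible with all inclusions and conjugations in $G$. Restriction defines the Quillen map $\mathrm{q}_G:\HH^*G\to\mathrm{L}(G)$.

\begin{theo}[Quillen \cite{Q1}]\label{quillen}
The kernel of $\mathrm{q}_G$ consists of nilpotent elements. For each $r\in\mathrm{L}(G)$ there is an integer $k\geq0$ such that $r^{2^k}$ lies in the image of $\mathrm{q}_G$.
\end{theo}

\heading{The language of unstable modules}

Let $\mathcal{U}$ be the category of unstable modules over the mod $2$ Steenrod algebra. For a homogeneous element $x$ of such a module, write $\mathrm{Sq}_0x=\mathrm{Sq}^{|x|}x$. In a cohomology algebra this is $x^2$. A module is \emph{nilpotent} if each of its elements is killed by some power of $\mathrm{Sq}_0$. A module $M$ is \emph{$\Nil$-closed} if
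$$
\mathrm{Hom}_{\mathcal U}(N,M)=\mathrm{Ext}^1_{\mathcal U}(N,M)=0\qquad\text{for every nilpotent }N.
$$

\heading{The theorem of Lannes}

Our purpose is to give a short proof of the main theorem of \cite{La}.

\begin{theo}\label{main}
Let $G$ be a symmetric group, an alternating group or a finite Coxeter group, and let $S$ be a Sylow $2$-subgroup of $G$. Then $\HH^*S$ and $\HH^*G$ are $\Nil$-closed, and $\mathrm{q}_S$ and $\mathrm{q}_G$ are isomorphisms.
\end{theo}

The case of symmetric groups is due to Gunawardena, Lannes and Zarati \cite{GLZ}. Giusti and Sinha \cite{GS} computed $\HH^*\Alt_n$ and showed that $\mathrm{q}_{\Alt_n}$ is injective. The assertion that $\mathrm{q}_G$ is bijective for Coxeter groups is also quoted by Guerra \cite[\S6]{Gu}, in his review of Swenson's thesis.

The hard case is that of alternating groups. Lannes passes from $\Sym_n$ to $\Alt_n$ by the Gysin sequence. This leads him to study tensor products, Tor functors and the quadratic construction for unstable modules over $\HH^*(\Z/2)$, using Singer's functor and the classification of injective objects.

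None of these tools is needed here. We prove that \emph{a class in $\HH^*S$ is a square as soon as its restrictions to the elementary subgroups are squares}. A group with this property will be called good. There are two steps.

\smallskip
-- If $G$ acts on a finite set $Y$ and the stabilizer of each colouring of $Y$ is good, then $\{\pm1\}^Y\rtimes G$ is good (Section \ref{wreath}). This comes down to the chain rule for polynomials.

\smallskip
-- In a Sylow $2$-subgroup of $\Alt_{2^{h+1}}$, the stabilizer of any colouring has the form $\{\pm1\}^Y\rtimes G$, and the stabilizers in $G$ of colourings of $Y$ are stabilizers of colourings in a Sylow $2$-subgroup of $\Alt_{2^h}$ (Section \ref{alt}). This comes down to an inspection of the dihedral group of order $8$.

\smallskip
Induction on $h$ then treats all the $\Alt_n$ and all the $\Sym_n$ together. The induction uses only textbook group cohomology. Theorem \ref{quillen} and the injectivity of $\HH^*E$ in $\mathcal U$ are each used once, in Proposition \ref{translate}, to put the result in the form stated above.

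{\footnotesize
\begin{center}\textit{Credits}\end{center}

The link between $\Nil$-closure and the extraction of roots is well known; see for instance \cite{BZ}. Lemma \ref{span} is a form of Nakaoka's description of the cohomology of wreath products \cite{Na}, and the restriction argument after it is in the spirit of Quillen's detection theorem for wreath products \cite{Q2}. The splitting (\ref{split}) appears, for Sylow subgroups, in Appendix C of \cite{La}, where it serves to identify the Sylow $2$-subgroup of $\W(\mathbf H_4)$. What we add is Theorem \ref{wr}, and the observation that the splitting persists for stabilizers of colourings and so supports an induction. The reduction of Coxeter groups to symmetric and alternating groups follows \cite{La}, where it is attributed to Feshbach, except that we handle $\mathbf H_4$ through its classical subsystem $\mathbf D_4$. No result of \cite{La} or \cite{GLZ} is assumed.
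\par}

\section{On classes which are locally squares}\label{good}

Squaring is additive in $\HH^*G$. In particular a class is a square if and only if its homogeneous components are.

\begin{defi}
A class in $\HH^*G$ is \emph{locally a square} if its restriction to every elementary subgroup is a square. The group $G$ is \emph{good} if every such class is a square in $\HH^*G$.
\end{defi}

Elementary groups are obviously good.

\begin{pro}\label{translate}
Let $G$ be a good group.
\begin{itemize}
\item[\rm(a)] The restriction map $\HH^*G\to\mathrm{R}(G)$ is injective.
\item[\rm(b)] The map $\mathrm{q}_G$ is an isomorphism.
\item[\rm(c)] The unstable module $\HH^*G$ is $\Nil$-closed.
\end{itemize}
\end{pro}

\begin{proof}
(a) Suppose that $z$ is a nonzero homogeneous element of least degree in the kernel. This degree is positive. As $z$ is locally a square, $z=y^2$ with $y$ homogeneous of smaller degree. Squaring is injective in $\mathrm R(G)$, so $y$ is in the kernel too, a contradiction.

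We may now regard $\HH^*G$ as a subalgebra of $\mathrm R(G)$. If $r\in \mathrm R(G)$ and $r^2\in\HH^*G$, then $r^2$ is locally a square. Hence $r^2=y^2$ with $y\in\HH^*G$, and $r=y$. Thus
\begin{equation}\label{roots}
r\in\mathrm R(G),\ \ r^2\in\HH^*G\quad\Longrightarrow\quad r\in\HH^*G .
\end{equation}

(b) This follows from (a), (\ref{roots}) and Theorem \ref{quillen}.

(c) The operation $\mathrm{Sq}_0$ is injective on $\mathrm R(G)$ and, by (\ref{roots}), on $\mathrm R(G)/\HH^*G$. So neither module receives a nonzero map from a nilpotent module $N$. Moreover $\mathrm{Ext}^1_{\mathcal U}(N,\mathrm R(G))=0$, because $\HH^*E$ is injective in $\mathcal U$ for every elementary $E$ \cite{Ca,Mi,LZ}. Apply the long exact sequence of $\mathrm{Ext}^*_{\mathcal U}(N,-)$.
\end{proof}

We shall use two standard facts about the transfer \cite{AM,Ev}.

\smallskip
(T1) It commutes with Steenrod squares. In particular $\tr(y^2)=\tr(y)^2$.

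\smallskip
(T2) The transfer to an elementary group from a proper subgroup is zero. Indeed restriction is surjective, and restriction followed by transfer is multiplication by the index.

\begin{pro}\label{closure}
{\rm(a)} A group which has a good subgroup of odd index is good.

{\rm(b)} A product of two good groups is good.
\end{pro}

\begin{proof}
(a) Let $S\subset G$ be good and of odd index, and let $z\in\HH^*G$ be locally a square. Then $z|_S=y^2$ for some $y$, and $z=\tr(z|_S)=\tr(y)^2$.

(b) Let $G_1,G_2$ be good. Put $B_i=\HH^*G_i$ and $R_i=\mathrm R(G_i)$, so that $B_i\subset R_i$. Denote subspaces of squares by an exponent $(2)$. Then $B_i\cap R_i^{(2)}=B_i^{(2)}$. Suppose that a class in $\HH^*(G_1\times G_2)=B_1\otimes B_2$ is locally a square. Restricting it to the products of elementary subgroups, we see that it lies in
$$
(B_1\otimes B_2)\cap\bigl(R_1^{(2)}\otimes R_2^{(2)}\bigr)=B_1^{(2)}\otimes B_2^{(2)} .
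$$
Every element of this space is a square.
\end{proof}

\section{Groups of signed permutations}\label{wreath}

A \emph{colouring} of a finite set $Y$ is a map from $Y$ to any set. If $G$ acts on $Y$, the stabilizer of a colouring $m$ is written $G_m$. We say that $G$ is \emph{very good on $Y$} if $G_m$ is good for every colouring $m$ of $Y$. The action need not be faithful.

\begin{theo}\label{wr}
If $G$ is very good on $Y$, then $\{\pm1\}^Y\rtimes G$ is good.
\end{theo}

The proof rests on two lemmas. Put $V=\{\pm1\}^Y$ and $\widetilde G=V\rtimes G$. We have $\HH^*V=\F[x_y\,;\,y\in Y]$. The monomials $x^m=\prod_y x_y^{m(y)}$ are indexed by the colourings $m:Y\to\N$, and $G$ permutes them. Fix a set $\mathcal M$ of representatives for the orbits of $G$ on $\N^Y$.

For $m\in\N^Y$ put $\widetilde G_m=V\rtimes G_m$. For each orbit $O$ of $G_m$ in $Y$, this group acts on $\R^O$ by signed permutations. Let $e_m\in\HH^*\widetilde G_m$ be the top Stiefel--Whitney class of the representation
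$$
\bigoplus_{O\in Y/G_m}(\R^O)^{\oplus m(O)},
$$
where $m(O)$ is the value of $m$ on $O$. The Whitney formula gives
$$
e_m|_V=x^m\qquad\text{and}\qquad e_{2m}=e_m^2 .
$$
Conjugation by $g\in G$ carries $e_m$ to $e_{gm}$. We regard $\HH^*G_m$ as a subalgebra of $\HH^*\widetilde G_m$ by inflation.

\begin{lem}\label{span}
Every class $z\in\HH^*\widetilde G$ is a finite sum
\begin{equation}\label{expansion}
z=\sum_{m\in\mathcal M}\tr_{\widetilde G_m}^{\widetilde G}(a_me_m),\qquad a_m\in\HH^*G_m .
\end{equation}
\end{lem}

\begin{proof}
Consider the Lyndon--Hochschild--Serre spectral sequence of $V\subset\widetilde G$. Its second page is $\HH^*(G;\HH^*V)$. The $G$-module $\HH^*V$ is the direct sum, over $m\in\mathcal M$, of the modules induced from the trivial $G_m$-modules $\F\, x^m$. By Shapiro's lemma, the second page is therefore spanned by the elements $\tr_{G_m}^G(a\,x^m)$, with $m\in\mathcal M$ and $a\in\HH^pG_m$, $p\geq0$.

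In the spectral sequence of $V\subset\widetilde G_m$, the element $a\,x^m$ is a permanent cycle representing the class $a\,e_m$, of filtration $p$. The transfer from $\widetilde G_m$ to $\widetilde G$ comes from a map of spectral sequences, which is $\tr_{G_m}^G$ on the second page.\footnote{Let $P$ and $P'$ be free resolutions of $\F$ over $G$ and over $\widetilde G$. The two spectral sequences come from the $G_m$-invariants and the $G$-invariants of the double complex $\mathrm{Hom}(P,\mathrm{Hom}_V(P',\F))$. The map is summation over $G/G_m$.} So $\tr_{G_m}^G(a\,x^m)$ is a permanent cycle representing $\tr_{\widetilde G_m}^{\widetilde G}(a\,e_m)$. Hence these last classes span the associated graded of $\HH^*\widetilde G$. The filtration is finite in each degree, so they span $\HH^*\widetilde G$.
\end{proof}

\begin{lem}\label{chain}
Let $B=\F[u_1,\dots,u_d]$. For $1\leq j\leq r$, let $\phi_j\in B[v_j]$ be a polynomial with $\partial\phi_j/\partial v_j\neq0$. Let $F\in B[t_1,\dots,t_r]$. If $F(\phi_1,\dots,\phi_r)$ is a square in $B[v_1,\dots,v_r]$, then $F$ is a square in $B[t_1,\dots,t_r]$.
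\end{lem}

\begin{proof}
A polynomial over $\F$ is a square if and only if all its partial derivatives vanish. The substitution $t_j\mapsto\phi_j$ is injective, since the $\phi_j$ are nonconstant polynomials in distinct variables over the domain $B$.

Differentiating $F(\phi)$ with respect to $v_j$ gives
$$
\frac{\partial F}{\partial t_j}(\phi)\,\frac{\partial\phi_j}{\partial v_j}=0 ,
$$
so $\partial F/\partial t_j=0$ for all $j$. Given this, differentiating $F(\phi)$ with respect to $u_i$ gives $(\partial F/\partial u_i)(\phi)=0$. So $\partial F/\partial u_i=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wr}]
Let $z\in\HH^*\widetilde G$ be locally a square, and write it as in (\ref{expansion}). Define $a_m\in\HH^*G_m$ for all $m\in\N^Y$ by letting $a_{gm}$ be the conjugate of $a_m$ by $g$. This is well defined, since $G_m$ acts trivially on its own cohomology.

Let $E$ be an elementary subgroup of $G$. The subgroup $\widehat E=V^E\times E$ of $\widetilde G$ is elementary. As $V^E=\{\pm1\}^{Y/E}$, we have
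$$
\HH^*\widehat E=(\HH^*E)[v_O\,;\,O\in Y/E].
$$
We compute $z|_{\widehat E}$ by the double coset formula. The double cosets $\widehat E\backslash\widetilde G/\widetilde G_m$ correspond to the orbits of $E$ on $Gm$. The orbit of $m'$ contributes a transfer from $V^E\times E_{m'}$ to $\widehat E$, which vanishes by (T2) unless $E$ fixes $m'$. What remains is
$$
z|_{\widehat E}=\sum_{m\in\N^Y\text{ fixed by }E}a_m|_E\cdot e_m|_{\widehat E}.
$$

Let $O$ be an orbit of $E$ in $Y$. As a representation of $\widehat E$, the space $\R^O$ is the tensor product of the sign character $v_O$ with a transitive permutation representation of $E$. The latter is the sum, each taken once, of the characters of $E$ which are trivial on the stabilizer of a point of $O$. Let $\Lambda_O\subset\HH^1E$ be the set of these characters. The top Stiefel--Whitney class of $\R^O$ is then
$$
\phi_O=\prod_{\lambda\in\Lambda_O}(v_O+\lambda).
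$$
This polynomial in $v_O$ has simple roots, so its derivative is nonzero. For $m$ fixed by $E$ we have $e_m|_{\widehat E}=\prod_O\phi_O^{m(O)}$. Therefore $z|_{\widehat E}=F(\phi)$, where
$$
F=\sum_{m\text{ fixed by }E}a_m|_E\prod_{O\in Y/E}t_O^{m(O)} .
$$
By Lemma \ref{chain}, $F$ is a square. Distinct colourings $m$ give distinct monomials in the $t_O$. So, for each $m$ fixed by $E$, the class $a_m|_E$ is a square, and it is zero if $m$ takes an odd value.

Now fix $m$ and let $E$ run through the elementary subgroups of the good group $G_m$. If $m$ takes an odd value, then $a_m=0$ by Proposition \ref{translate}(a). If $m=2k$, then $a_m=b_k^2$ for some $b_k$ in $\HH^*G_m=\HH^*G_k$ (take $b_k=0$ when $a_m=0$). By (T1),
$$
z=\sum_{2k\in\mathcal M}\tr_{\widetilde G_k}^{\widetilde G}(b_k^2e_k^2)
=\Bigl(\,\sum_{2k\in\mathcal M}\tr_{\widetilde G_k}^{\widetilde G}(b_ke_k)\Bigr)^2 . \qedhere
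$$
\end{proof}

\section{On alternating and symmetric groups}\label{alt}

\subsection{Statements and plan}

\begin{theo}\label{verygood}
For every $h\geq1$, the Sylow $2$-subgroups of $\Alt_{2^h}$ are very good on $\{1,\dots,2^h\}$.
\end{theo}

\begin{cor}\label{altsym}
For every $n\geq1$, the Sylow $2$-subgroups of $\Alt_n$ and of $\Sym_n$ are good.
\end{cor}

\begin{proof}
Choose $h$ with $2^h\geq n+2$. Give the points $1,\dots,n$ one colour, and give each remaining point of $\{1,\dots,2^h\}$ a colour of its own. The stabilizer in $\Alt_{2^h}$ is $\Alt_n$. If instead $n+1$ and $n+2$ share a second colour, the stabilizer is the even part of $\Sym_n\times\Sym_2$, which is isomorphic to $\Sym_n$.

Let $c$ be either colouring, and let $S$ be a Sylow $2$-subgroup of its stabilizer. Choose a Sylow $2$-subgroup $T$ of $\Alt_{2^h}$ containing $S$. Then $T_c=S$ by maximality of $S$, and $T_c$ is good by Theorem \ref{verygood}.
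\end{proof}

We now set up the induction which proves Theorem \ref{verygood}. In $\Sym_4$, let $\tau=(12)$, let $C=\langle\tau\rangle$, and let
$$
K=\{1,\ (12)(34),\ (13)(24),\ (14)(23)\}
$$
be the Klein group. The group $D=K\rtimes C$ is dihedral of order $8$.

Let $\Gamma$ be a group of permutations of a finite set $I$. Put
$$
\Gamma_4=D^I\rtimes\Gamma,\qquad\Gamma_2=C^I\rtimes\Gamma\subset\Gamma_4 .
$$
We write $(\gamma,(d_i))$ for the element of $\Gamma_4$ which acts on $I\times\{1,2,3,4\}$ by $(i,j)\mapsto(\gamma i,d_ij)$. The subgroup $\Gamma_2$ also acts faithfully on $I\times\{1,2\}$. In both actions $\Gamma$ acts by an even number of copies of the same permutation, so the signature of $(\gamma,(d_i))$ is the product of the signatures of the $d_i$. Denoting subgroups of even permutations by an exponent $+$, we obtain
\begin{equation}\label{split}
\Gamma_4^+=K^I\rtimes\Gamma_2^+ .
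\end{equation}

\begin{pro}\label{step}
If $\Gamma_2^+$ is very good on $I\times\{1,2\}$, then $\Gamma_4^+$ is very good on $I\times\{1,2,3,4\}$.
\end{pro}

This proposition implies Theorem \ref{verygood}. The case $h=1$ is trivial, since $\Alt_2=1$. For $h\geq1$, let $\Gamma$ be a Sylow $2$-subgroup of $\Sym_{2^{h-1}}$. It has order $2^{2^{h-1}-1}$, so $\Gamma_2$ and $\Gamma_4$ have orders $2^{2^h-1}$ and $2^{2^{h+1}-1}$. They are thus Sylow $2$-subgroups of $\Sym_{2^h}$ and $\Sym_{2^{h+1}}$, and $\Gamma_2^+$ and $\Gamma_4^+$ are Sylow $2$-subgroups of $\Alt_{2^h}$ and $\Alt_{2^{h+1}}$. Being very good is invariant under conjugation, so the proposition takes us from $h$ to $h+1$.

\subsection{Proof of Proposition \ref{step}}

Let $c$ be a colouring of $I\times\{1,2,3,4\}$, and put $c_i=c(i,-)$. The element $(\gamma,(d_i))$ fixes $c$ if and only if $c_{\gamma i}\circ d_i=c_i$ for all $i$. We must show that $(\Gamma_4^+)_c$ is good.

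\medskip
(1) \emph{We put $c$ in normal form.}

In each $D$-orbit of colourings of $\{1,2,3,4\}$ by the colours of $c$, choose a representative, taking one fixed by $\tau$ whenever possible. Then:

\smallskip
$(*)$ \emph{A representative $f$ which is fixed by an odd element of $D$ is fixed by $\tau$.}

\smallskip
\noindent Indeed, the odd elements of $D$ are $(12)$, $(34)$ and two $4$-cycles. So $f(1)=f(2)$ or $f(3)=f(4)$. In either case the orbit of $f$ contains a colouring fixed by $\tau$.

Translating $c$ by an element of $D^I$ replaces $(\Gamma_4^+)_c$ by a conjugate subgroup. We may therefore assume that every $c_i$ is one of the chosen representatives.

\medskip
(2) \emph{We have $(\Gamma_4^+)_c=V\rtimes G$, where $V=\prod_{i\in I}K_{c_i}$ and $G=(\Gamma_2^+)_c$.}

Let $g=(\gamma,(d_i))\in\Gamma_4^+$ fix $c$. The representatives $c_{\gamma i}$ and $c_i$ lie in the same orbit, so they are equal, and $d_i$ fixes $c_i$. Write $d_i=\tau^{\epsilon_i}k_i$ with $\epsilon_i\in\{0,1\}$ and $k_i\in K$. By $(*)$, $\tau^{\epsilon_i}$ fixes $c_i$, and hence so does $k_i$. Thus both factors of $g$ in the decomposition (\ref{split}) fix $c$.

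\medskip
(3) \emph{The group $V$ has a basis $Y$ which is permuted by $G$.}

Each subgroup $B$ of $K$ has the following basis over $\F$:
$$
\beta(B)=
\begin{cases}
\{(13)(24),\,(14)(23)\}&\text{if }B=K,\\
B\setminus\{1\}&\text{otherwise.}
\end{cases}
$$
It satisfies $\beta(\tau B\tau^{-1})=\tau\beta(B)\tau^{-1}$. View $(i,k)\in I\times K$ as the element $k$ of the $i$-th factor of $K^I$. Conjugation by $(\gamma,(d_i))\in\Gamma_2$ sends it to $(\gamma i,\,d_ikd_i^{-1})$. Since $G$ normalizes $V$, it preserves the basis
$$
Y=\{(i,k)\ ;\ i\in I,\ k\in\beta(K_{c_i})\}\subset I\times K .
$$
Consequently $(\Gamma_4^+)_c\cong\{\pm1\}^Y\rtimes G$.

\medskip
(4) \emph{The group $G$ is very good on $Y$.}

Let $m$ be a colouring of $Y$. Extend it to $I\times K$ by using one new colour outside $Y$. Let $Z$ be the $C$-set $\{1,2,3,4\}\sqcup K$, where $C$ acts on $K$ by conjugation. Together $c$ and $m$ form a colouring $f$ of $I\times Z$, whose stabilizer in $\Gamma_2^+$ is $G_m$.

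Put $f_i=f(i,-)$. An element $(\gamma,(d_i))$ of $\Gamma_2^+$ fixes $f$ if and only if $f_{\gamma i}\circ d_i=f_i$ for all $i$. This is also the condition for it to fix the colouring
$$
(i,1)\mapsto f_i,\qquad(i,2)\mapsto f_i\circ\tau
$$
of $I\times\{1,2\}$, whose colours are themselves colourings of $Z$. So $G_m$ is good by hypothesis.

\medskip
By (3), (4) and Theorem \ref{wr}, the group $(\Gamma_4^+)_c$ is good. \qed

\section{On finite Coxeter groups}

\begin{theo}\label{cox}
The Sylow $2$-subgroups of a finite Coxeter group are good.
\end{theo}

\begin{proof}
By Proposition \ref{closure}(b) it suffices to treat the irreducible groups, which are listed in \cite[Chap.~VI, \S4]{Bo}. A group has the same Sylow $2$-subgroups, up to isomorphism, as any of its subgroups of odd index. Cases (1) to (5) below therefore follow from Corollary \ref{altsym} and Proposition \ref{closure}(b).

\smallskip
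(1) We have $\W(\mathbf A_n)\cong\Sym_{n+1}$.

\smallskip
(2) The group $\W(\mathbf B_n)$ of signed permutations has odd index $1\cdot3\cdots(2n-1)$ in $\Sym_{2n}$. The group $\W(\mathbf D_n)=\W(\mathbf B_n)\cap\Alt_{2n}$ has the same index in $\Alt_{2n}$.

\smallskip
(3) The groups of types $\mathbf E_6$, $\mathbf E_7$, $\mathbf E_8$, $\mathbf F_4$ contain reflection subgroups of types $\mathbf D_5$, $\mathbf D_6\times\mathbf A_1$, $\mathbf D_8$, $\mathbf B_4$ respectively, as their extended Dynkin diagrams show. The indices are $27$, $63$, $135$, $3$.

\smallskip
(4) We have $\W(\mathbf H_3)\cong\Alt_5\times\Sym_2$.

\smallskip
(5) The root system $\mathbf H_4$ can be realized as a set of $120$ unit quaternions containing
$$
\pm1,\quad\pm\mathbf i,\quad\pm\mathbf j,\quad\pm\mathbf k,\quad\tfrac12(\pm1\pm\mathbf i\pm\mathbf j\pm\mathbf k),
$$
see \cite[\S2.13]{Hu}. These $24$ vectors form a root system of type $\mathbf D_4$. So $\W(\mathbf H_4)$ contains $\W(\mathbf D_4)$, with index $14400/192=75$.

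\smallskip
(6) The remaining groups are dihedral. Their Sylow $2$-subgroups are either elementary, or dihedral of order $2^k\geq8$. The latter are treated in Appendix \ref{dih}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $S$ is good by Corollary \ref{altsym} and Theorem \ref{cox}. The group $G$ is then good by Proposition \ref{closure}(a). Apply Proposition \ref{translate} to both.
\end{proof}

\appendix
\section{On dihedral $2$-groups}\label{dih}

\begin{pro}
A dihedral group $G$ of order $2^k\geq8$ is good.
\end{pro}

\begin{proof}
View $G$ as the subgroup of $\mathrm O(2)$ generated by two reflections $s$ and $s'$. We use the classical presentation \cite[Chap.~IV, \S2]{AM}
$$
\HH^*G=\F[x,y,w]/(xy).
$$
Here $x,y$ is the basis of $\HH^1G$ dual to $s,s'$, and $w$ is the second Stiefel--Whitney class of the plane representation. Every class can thus be written
$$
z=F_0(w)+xF_1(x,w)+yF_2(y,w).
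$$
Let $E=\langle s,-1\rangle$, and let $u,v$ be the basis of $\HH^1E$ dual to $s,-1$. The element $-1$ is a square in $G$, so $x$ and $y$ vanish on it. Hence $x$, $y$, $w$ restrict on $E$ to $u$, $0$, $v(v+u)$.

Suppose that $z$ is locally a square. Lemma \ref{chain}, with $\phi_1=v(v+u)$, shows that $F_0(t)+uF_1(u,t)$ is a square in $\F[u,t]$. So all its monomials have even exponents. The subgroup $\langle s',-1\rangle$ gives the same conclusion for $F_0(t)+uF_2(u,t)$. Therefore $z$ is a sum of squares of monomials in $x,y,w$, and is a square.
\end{proof}

\end{document}
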